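# The integral cohomology and symmetric cocycles of the connective covers of $BO$ and $BU$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the integral cohomology groups of all the connective covers of $BO$ and $BU$, and give explicit polynomial generators for their cohomology rings modulo torsion.

As an application, we extend the Ando–Hopkins–Strickland theorem for ordinary homology from $BU\langle 6\rangle$ to every $BU\langle 2k\rangle$. We also compute the scheme of symmetric multiplicative 2-cocycles in any number of variables, at every prime.

*Mathematics Subject Classification:* 55R40, 55R45, 55S05, 14L05.

*Key words:* connective covers, characteristic classes, Pontryagin square, Witt vectors, symmetric cocycles.

## 1. Introduction

Write $B\langle k\rangle$ for the $(k-1)$-connected cover of a space $B$. For $k=2,4,8,9$ the covers $BO\langle k\rangle$ are $BSO$, $BSpin$, $BString$ and $BFivebrane$. The first half of this paper computes the integral cohomology of $BO\langle k\rangle$ and $BU\langle 2k\rangle$ for all $k$.

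With field coefficients this was done in the 1960s by Stong [St], Singer [Si] and Giambalvo [G]. Over the integers only the first stages have been understood. Thomas [T] and Duan [D] treated $BSpin$. The space $BU\langle 6\rangle$ has no torsion, and $BString$ has no odd torsion [W, HR]. Recently Abdallah [Ab, Proposition 3.5] calculated the 2-primary groups of $BO\langle 9\rangle$ through degree 23. We shall see that from this stage on there is torsion of every prime power order. Stasheff [Sta] found similar behaviour at the prime 2 for $BBSO$.

The second half concerns the algebraic meaning of $H_*(BU\langle 2k\rangle)$. A *multiplicative cocycle* over a commutative ring is a symmetric power series $u(x_1,\dots,x_k)$ that equals $1$ at $x_1=0$ and satisfies

$$u(x_0+x_1,x_2,x_3,\dots)\,u(x_0,x_1,x_3,\dots)=u(x_0,x_1+x_2,x_3,\dots)\,u(x_1,x_2,x_3,\dots).$$

These form a group scheme $C^k(\hat{\mathbb G}_a,\mathbb G_m)=\operatorname{Spec}O_k$. The graded ring $O_k$ is generated by the coefficients of the universal $u$. The bundle $\prod(L_i-1)$ on $(\mathbb CP^\infty)^k$ lifts to $BU\langle 2k\rangle$, and the lift defines a ring map

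$$\phi:O_k\longrightarrow H_*(BU\langle 2k\rangle;\mathbb Z).$$

Ando, Hopkins and Strickland [AHS] proved that $\phi$ is an isomorphism for $k\le 3$, which is the basis of the $\sigma$-orientation. For $k\ge4$ the target has classes of odd degree, so $\phi$ cannot be onto.

Hughes, Lau and Peterson raised the problem of describing $\phi$ for $k\geq 4$ [HLP1, §2.1], [HLP2, §8]. They classified the additive cocycles, studied $O_k$ at the prime 2, and gave computational evidence relating it to Singer's calculation. Earlier, Kozima [K] had shown that the classes from $(\mathbb CP^\infty)^k$ generate the homology modulo torsion in degrees below $4k$. Theorem D solves the problem in all degrees and at all primes.

**Remark 1.1.** We obtain the groups, the rings modulo torsion, and the whole ring of $BString$. For the higher covers we do not give a presentation of the products on the torsion ideal. □

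## 2. The main results

Fix a prime $p$. Unless stated otherwise, spaces and integral coefficients are localized at $p$. Put $\Lambda(X)=H^*(X)/\text{torsion}$ and $a_+=\max(a,0)$. Let $\sigma(n)$ be the sum of the digits of $n$ in base $p$. We always write $n=mp^a$ with $p\nmid m$, so that

$$\sigma(n-1)=\sigma(m)-1+(p-1)a.\tag{2.1}$$

We work with two kinds of towers.

*The complex towers.* Let $\ell$ be the Adams summand [Ad]. For $h\ge1$ put $Y_h=\Omega^\infty\Sigma^{2h}\ell$ and $h'=h+p-1$. Then

$$BU\langle 2k\rangle\simeq\prod_{k\le h\le k+p-2}Y_h,\qquad BO\langle k\rangle\simeq\prod_{\substack{k\le 2h<k+2p-2\\ h\text{ even}}}Y_h\quad(p\text{ odd}).\tag{2.2}$$

The bottom stages are those with $h\le p-1$. An *index* is a positive integer $n\equiv h \bmod (p-1)$.

*The real tower.* Here $p=2$. Let $k_h$ be the $h$-th positive integer congruent to $0,1,2$ or $4$ mod $8$. For $h\ge2$ put $Y_h=BO\langle k_h\rangle$ and $h'=h+1$. The bottom stage is $Y_2=BSO$, and every positive integer is an index.

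In both cases there is a fibration of infinite loop spaces

$$Y_{h'}\to Y_h\to K(\pi,d),\tag{2.3}$$

where $\pi=\pi_d(Y_h)$ is the first nonzero homotopy group.

Let $s_n$ be the power sums. The Witt classes $\theta_n$ (cf. [Hu]) are the integral symmetric functions defined by

$$s_{mp^a}=\sum_{b=0}^a p^b\,\theta_{mp^b}^{\,p^{a-b}}.\tag{2.4}$$

Modulo decomposables, $\theta_n$ is a unit times the $n$-th elementary symmetric function. The coproduct of the $\theta_{mp^b}$ is given by addition of Witt vectors.

We evaluate $s_n,\theta_n$ on the Chern classes in the complex towers, where they vanish unless $n$ is an index. In the real tower we evaluate them on the Stiefel–Whitney classes, and write $\bar s_j,\bar\theta_j$ for their values on the Pontryagin classes. Reduction mod $q$ is denoted by $\rho_q$.

**Theorem A.** *In the real tower let $m$ be odd with $\sigma(m)<h-1$. There are classes $q_j\in H^{4j}(Y_h)$, for $j=m2^a$ and $a\ge0$, such that*

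*i) $\rho_2(q_j)=\theta_{4j}$;*

*ii) $\bar s_{m2^a}=2\sum_{b=0}^a2^b q_{m2^b}^{\,2^{a-b}}$ modulo torsion.*

For an index $m$ prime to $p$, set $e=(h-\sigma(m))/(p-1)$ in the complex towers and $e=h-2-\sigma(m)$ in the real tower. For $n=mp^a$ define rational classes

$$g_n=\begin{cases}\theta_n/p^{(e-a)_+}&\text{in the complex towers},\\ q_n/2^{(e-a)_+}&\text{in the real tower, if }e\ge0,\\ \bar\theta_n&\text{in the real tower, if }e<0.\end{cases}\tag{2.5}$$

**Theorem B.** *The classes $g_n$ lie in $\Lambda(Y_h)$, and those of degree at least $d$ are free polynomial generators of it. Consequently the rings $H^*(BO\langle k\rangle;\mathbb Z)/\mathrm{torsion}$ and $H^*(BU\langle 2k\rangle;\mathbb Z)/\mathrm{torsion}$ are polynomial over $\mathbb Z$ for all $k$.*

The torsion is described by power series. Let $f_h(t)$ count the admissible monomials of excess at most $d$ on the fundamental class of $K(\pi,d)$, omitting those that end in a Bockstein if $\pi$ is infinite. Put

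$$\vartheta_h=\sum_{\sigma(n-1)=h-1}\ \sum_{b\ge0}t^{p^b\deg\theta_n},\qquad o_h=\sum t^{\deg\theta_n}.$$

The last sum runs over the indices $n$ with $\sigma(n-1)<h-1$ and $\pi_{\deg\theta_n}(Y_h)\otimes\mathbb Q\ne0$.

Let $\Phi$ be the linear operator with $\Phi t^{2i}=t^{2pi}$ and $\Phi t^{2i+1}=t^{2pi+2}$. A superscript $ev$ denotes the even part. Starting from $l_h=0$ at the bottom stages, define series $l_h$ and, for each $h$, integers $\eta_i$ by

$$l_{h'}=t^{-1}(1-\Phi)(f_h-\vartheta_h-l_h),\qquad \sum_i\eta_it^{2i}=\left(\frac{l_h-\Phi(l_h^{ev})-o_h}{1+t}\right)^{ev}.\tag{2.6}$$

**Theorem C.** *Let $E_1(t)$ and $E_\infty(t)$ be the known mod $p$ and rational Poincaré series of $Y_h$, and put*

$$E_{r+1}(t)=E_\infty(t)\prod_i\left(\frac{1+t^{2ip^r+1}}{1-t^{2ip^r}}\right)^{\eta_i},\qquad r\ge1.$$

*The number of summands $\mathbb Z/p^r$ in $H^j(Y_h)$ is the coefficient of $t^j$ in $t\,(E_r(t)-E_{r+1}(t))/(1+t)$.*

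By (2.2) and the Künneth formula, this gives the integral cohomology groups of every cover.

**Corollary 2.1.** *For $k\le8$ the torsion of $H^*(BO\langle k\rangle;\mathbb Z)$ is killed by $2$. Every group $\mathbb Z/p^r$ is a direct summand of $H^*(BO\langle k\rangle;\mathbb Z)$ for $k\ge9$, and of $H^*(BU\langle 2k\rangle;\mathbb Z)$ for $k\ge4$.*

Let $\Gamma$ be the divided power algebra of the $\mathbb Z_{(p)}$-module $\mathbb Z/p$. For $j\geq1$ its $j$-th component is cyclic of order $p^{1+\nu_p(j)}$ on a generator $\gamma_j$, and $\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j}$. We write $\Gamma[2n]$ when $\gamma_1$ has degree $2n$.

Given $k$ and $n$, let $h$ be the least integer $\ge k$ with $h\equiv n \bmod (p-1)$. Let $\mu_n$ be the number of partitions of $n-1$ into $h-1$ powers of $p$.

**Theorem D.** *Let $X=BU\langle 2k\rangle$ with $k\ge4$.*

*i) The map $\phi:O_k\to H_*(X;\mathbb Z)$ is split injective as a map of groups, and is an isomorphism modulo torsion.*

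*ii) The map $\phi$ identifies $O_k\otimes\mathbb F_p$ with the dual of $H^*(X;\mathbb F_p)/\mathcal I$. Here $\mathcal I$ is the ideal generated by the classes of odd degree and their images under the Steenrod algebra.*

*iii) There is a ring isomorphism*

$$O_k\otimes\mathbb Z_{(p)}\cong\big(H_*(X;\mathbb Z_{(p)})/\mathrm{torsion}\big)\otimes\bigotimes_{n\ge k}\Gamma[2n]^{\otimes(\mu_n-1)_+}.$$

Section 3 studies the first Bockstein along the towers. Theorems A, C and B are proved in §§4, 5 and 6, respectively. Sections 7 and 8 deal with cocycles and prove Theorem D.

## 3. The mod $p$ cohomology of the towers

Hopf algebras over $\mathbb F_p$ are taken connected, bicommutative and of finite type. They form an abelian category, and we use three standard facts [MM]:

- A Hopf algebra is free over any Hopf subalgebra.
- A Hopf map is injective if it is injective on primitives.
- A decomposable primitive is a $p$-th power. So in a polynomial Hopf algebra every nonzero primitive is a $p^b$-th power of an indecomposable, for some $b\ge 0$.

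Let $A=H^*(Y_h;\mathbb F_p)$. Let $W\subset A$ be the subalgebra generated by the Chern classes, or by the Stiefel–Whitney classes in the real tower. Primed letters refer to $Y_{h'}$. We need the following part of the calculations of Stong and Singer.

**Theorem 3.1** ([St], [Si]). *The algebra $W$ is polynomial, with one generator of degree $\deg\theta_n$ for each index $n$ with $\sigma(n-1)\ge h-1$. The algebra $A$ is generated by $W$ and the image of $H^*(K(\pi,d);\mathbb F_p)$.* □

Suppose that $\sigma(n-1)<h-1$. By (2.1) and induction on $a$, the class $\theta_n$ is primitive in $W$. It is then zero, since $W$ has no generator in the degrees of $\theta_m,\theta_{mp},\dots,\theta_n$. Thus

$$W=\mathbb F_p[\theta_n:\sigma(n-1)\ge h-1],\quad\text{and the other }\theta_n\text{ vanish in }W.\tag{3.1}$$

Let $\mathcal A$ be the Steenrod algebra. For $p=2$ we read $P^i=Sq^{2i}$ and $\beta=Sq^1$. For an unstable module $M$, let $U(M)$ be its enveloping algebra [Sw]. Its primitives are $M$. It has a basis of monomials in a basis of $M$, with exponents $<p$ on even elements and $<2$ on odd ones. By Serre and Cartan, $H^*(K(\pi,d);\mathbb F_p)=U(F(\pi,d))$, where $F(\pi,d)=\mathcal A\iota$ has Poincaré series $f_h$.

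For $x$ of degree $2i$ or $2i+1$ put $\xi x=P^ix$. Let $\Phi x=\xi x$ in even degrees and $\Phi x=\beta\xi x$ in odd degrees. Call $M$ *reduced* if $\Phi$ is injective, and set

$$\Omega M=\Sigma^{-1}(M/\Phi M),\qquad \mathcal H(M)=H(M/\xi M^{ev},\beta).$$

A short exact sequence of reduced modules stays exact under $\Omega$, and gives a long exact sequence for $\mathcal H$.

The admissible basis shows that $\Omega F(\pi,d)=F(\pi,d-1)$. It also shows that $F(\pi,d)$ is reduced unless $\pi$ is infinite and $d=1$.

**Lemma 3.2.** *i) $\mathcal H(F(\pi,d))$ is spanned by $\iota$ if $\pi$ is infinite, and is zero if $\pi=\mathbb Z/2$.*

*ii) If $N$ is reduced, then $\mathcal H^i(\Omega N)=\mathcal H^{i+1}(N)$.*

**Proof.** Consider an admissible basis element $P^iz$. It lies in $\xi F^{ev}$ if $2i=\deg z$, and otherwise $\beta$ takes it to the basis element $\beta P^iz$. This accounts for the whole basis except $\iota$ and $\beta\iota$, which proves i).

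Up to a shift, the complex defining $\mathcal H(\Omega N)$ is the quotient of $N/\xi N^{ev}$ by $\xi N^{odd}\oplus\beta\xi N^{odd}$. This subcomplex is acyclic because $\beta\xi$ is injective on $N^{odd}$. This proves ii). □

Let $M$ be the image of $F=F(\pi,d)$ in $A$. Let $\Theta\subset W$ be the span of the primitives $\theta_n^{p^b}$ with $\sigma(n-1)=h-1$ and $b\ge0$.

**Proposition 3.3.** *We have $A/\!/W\cong U(L)$ for a reduced module $L$ with Poincaré series $l_h$. There is an exact sequence of reduced modules*

$$0\to\Theta\to M\to L\to0,$$

*and $\mathcal H(\Theta)$, $\mathcal H(M)$, $\mathcal H(L)$ are concentrated in even degrees.*

**Proof.** At a bottom stage $A=W$ and $L=0$. Assume the assertions about $L$. We prove the remaining ones for $Y_h$, and those about $L'$.

*The module $M$.* By Theorem 3.1 the subalgebra $U(M)\subset A$ maps onto $U(L)$, so $M\to L$ is onto. Its kernel $M\cap W$ is reduced because $W$ is polynomial. Hence $M$ is reduced. Put $N=\ker(F\to M)$ and $L'=\Omega N$. Then

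$$0\to L'\to F(\pi,d-1)\to\Omega M\to0$$

is exact. So $L'$ is reduced; in the exceptional case $d=2$ with $\pi$ infinite, we have $N=0$.

*The next stage.* Consider the Serre spectral sequence of $K(\pi,d-1)\to Y_{h'}\to Y_h$. Extend a basis of $L'$ to one of $F(\pi,d-1)$ by elements $c_i$. The elements of $L'$ transgress to zero. The $c_i$ transgress to elements $x_i\in M$ that give a basis of $M/\Phi M$. If $p$ and $\deg x_i$ are odd, then $x_i\otimes c_i^{p-1}$ transgresses to $-\beta\xi x_i$ by Kudo's theorem [Ku].

The $x_i$ and these $\beta\xi x_i$ freely generate $U(M)$, and $A$ is free over $U(M)$. So the spectral sequence is the tensor product of one elementary acyclic spectral sequence for each $i$ with a constant one, and

$$E_\infty=(A/\!/U(M))\otimes U(L').$$

Hence the image of $A$ in $A'$ is $A/\!/U(M)=W/\!/U(M\cap W)$. This image is therefore $W'$, and $A'/\!/W'\cong U(L')$. Comparing (3.1) for $h$ and $h'$ gives $M\cap W=\Theta$. It follows that $L'$ has Poincaré series $l_{h'}$.

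*Parity.* In the complex towers $\Theta$ is even. In the real tower, $\Theta/\xi\Theta^{ev}$ has as basis the $\theta_n$ with $\sigma(n-1)=h-1$, together with their squares for $n$ odd. Here

$$Sq^1\theta_n=\theta_{n+1}\quad(n\equiv2 \bmod 4),\qquad Sq^1\theta_{2n-1}=\theta_n^2\quad(n\text{ odd}).$$

The first equality follows from Wu's formula modulo decomposables, and the second from $Sq^1s_{2n-1}=s_{2n}$. Only the $\theta_n$ with $4\mid n$ are left over. So $\mathcal H(\Theta)$ is even, and hence so is $\mathcal H(M)$.

By Lemma 3.2 i), the map $\mathcal H(F)\to\mathcal H(M)$ is injective, since $\iota$ is the bottom class of $M$. Therefore $\mathcal H(N)$ is odd, and $\mathcal H(L')$ is even by Lemma 3.2 ii). □

## 4. The proof of Theorem A

In this section $Y_h$ belongs to the real tower. Write $H(W)=H(W,Sq^1)$, and let $I\subset W$ be the ideal generated by the elements of odd degree.

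**Lemma 4.1.** *If $\sigma(n)<h-1$, then $Sq^1\theta_n=0$ in $W$. Moreover*

$$H(W)=\mathbb F_2[w_{2j}^2:\sigma(j)\ge h-1]\otimes\mathbb F_2[\theta_{4j}:\sigma(j)<h-1\le\sigma(4j-1)],$$

*and every cycle in $I$ is a boundary.*

**Proof.** On symmetric functions in variables $t_i$, the operation $Sq^1$ is the reduction of the derivation $\partial=\sum t_i^2\,\partial/\partial t_i$. Apply $\partial$ to (2.4) and divide by $2^a$:

$$m\,s_{m2^a+1}=\sum_{b=0}^a\theta_{m2^b}^{\,2^{a-b}-1}\,\partial\theta_{m2^b}.$$

Let $\sigma(m)<h-1$. By (3.1), $\theta_m$ vanishes in $W$, and so does $s_{m2^a+1}=\theta_{m2^a+1}$ for $a\ge1$. The first assertion follows by induction on $a$.

We may now take the following polynomial generators of $W$:

- the pairs $w_{2j}$ and $w_{2j+1}=Sq^1w_{2j}$, for $\sigma(j)\ge h-1$;
- the cycles $\theta_{4j}$ listed in the statement.

This gives $H(W)$. It also shows that boundaries lie in $I$ and that $H(W)\to W/I$ is injective. □

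Let $\mathfrak P$ be the Pontryagin square. It reduces mod 2 to the cup square, and $\mathfrak P(\rho_2c)=\rho_4(c^2)$ for an integral class $c$. Let $i_*$ be induced by $\mathbb Z/2\subset\mathbb Z/4$, so that $\ker i_*=\operatorname{im}Sq^1$. The recursion with $\mathfrak P$ used below was carried out for the spin groups by Duan [D, §4], following Thomas [T].

**Proof of Theorem A.** Recall the Frobenius of 2-typical Witt vectors, which shifts the ghost components by one. It sends $(X_a)$ to $(X_a^2+2G_a(X))$, where $G_a$ is $X_{a+1}$ plus an integral polynomial in $X_0,\dots,X_a$.

Put $v_a=\theta_{m2^{a+1}}\in H^*(BSO;\mathbb F_2)$ and $X_a=\theta_{m2^a}\in H^*(BU)$. Under realification $r:BU\to BSO$, the Pontryagin roots are the squares of the Chern roots $x_i$. The Stiefel–Whitney roots may be taken formally as $\pm\sqrt{x_i}$. Hence

$$r^*v_a=\rho_2X_a,\qquad r^*\bar\theta_{m2^a}=X_a^2+2G_a(X).\tag{4.1}$$

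The kernel of $r^*$ mod 2 is $I$. So Lemma 4.1 for $BSO$ shows that the cycle $\rho_2\bar\theta_{m2^a}-v_a^2$ is a boundary. Adding an integral Bockstein to $\bar\theta_{m2^a}$, we obtain a class $T_a$ with $\rho_2T_a=v_a^2$. Then

$$\rho_4T_a-\mathfrak P(v_a)=i_*c_a\tag{4.2}$$

for some $c_a\in H^*(BSO;\mathbb F_2)$. Since $i_*$ is injective on $BU$, (4.1) gives $c_a-G_a(v)\in I$.

Now pull back to $Y_h$. There all the $v_a$ are cycles, and $v_0=0$ by (3.1). Starting with $\tilde v_0=0$, we construct integral lifts $\tilde v_a$ of the $v_a$ such that

$$T_a=\tilde v_a^2+2G_a(\tilde v).\tag{4.3}$$

Suppose that $\tilde v_0,\dots,\tilde v_a$ have been found. Then $T_a-\tilde v_a^2=2z$ for an integral class $z$. By (4.2) we have $i_*\rho_2z=i_*c_a$, so $\rho_2z-c_a\in\operatorname{im}Sq^1$. In particular $c_a$ is a cycle in $W$. Thus $c_a-G_a(v)$ is a cycle in $I$, and it is a boundary by Lemma 4.1.

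After adding an integral Bockstein to $z$, we may therefore assume that $\rho_2z=G_a(v)$. The equation $z=G_a(\tilde v_0,\dots,\tilde v_{a+1})$ now defines a lift $\tilde v_{a+1}$ of $v_{a+1}$ satisfying (4.3).

Put $q_{m2^a}=\tilde v_{a+1}$. Then i) holds, and ii) is obtained by taking ghost components in (4.3). □

## 5. The Bockstein spectral sequence

Let $(E_r,\beta_r)$ be the Bockstein spectral sequence of $Y_h$. It is a spectral sequence of Hopf algebras, with $E_1=A$ and $E_\infty=\Lambda(Y_h)/p$. For $y\in E_r$ of even degree, Browder [Br] proved

$$\beta_{r+1}(y^p)=y^{p-1}\beta_ry,\quad\text{except that}\quad\beta_2(y^2)=y\,\beta y+\xi\beta y\ \text{ if } p=2.\tag{5.1}$$

In the complex towers we put $H(W)=W$. In every case the generators of $H(W)$ are reductions of integral classes. For the real tower this follows from Lemma 4.1, Theorem A and $\rho_2p_j=w_{2j}^2$.

**Proof of Theorem C.** By Proposition 3.3 we can choose three families in $M$: even cycles $\omega$, odd elements $x$, and even elements $y$. We choose them so that the images of

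$$\omega,\quad x,\quad \beta x,\quad y,\quad z=\beta y$$

form a basis of $L/\xi L^{ev}$. Define subcomplexes

$$D_y=\mathbb F_p[y]\otimes\{1,z\}\quad(p\text{ odd}),\qquad D_y=\mathbb F_2[y^2]\otimes\{1,\,y,\,z,\,yz+\xi z\}\quad(p=2),$$

where braces denote linear spans. We claim that multiplication gives an isomorphism of complexes

$$W\otimes\mathbb F_p[\omega]\otimes\bigotimes_x\big(\{1,x\}\otimes\mathbb F_p[\beta x]\big)\otimes\bigotimes_yD_y\longrightarrow A.\tag{5.2}$$

Since $A$ is free over $W$, it suffices to check that the factors other than $W$ give a basis of $U(L)$. A basis of $L$ consists of the $x$, the $z$, and the $p^b$-th powers of the $\omega$, $\beta x$ and $y$. For odd $p$ we therefore have exactly the monomial basis of $U(L)$. For $p=2$ the product $yz$ has been replaced by $yz+\xi z$. As $\xi z\in L$, this changes each monomial only by products of fewer elements of $L$, so we still have a basis.

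We now show by induction that, for $r\ge2$,

$$E_r=H(W)\otimes\mathbb F_p[\omega]\otimes\bigotimes_y\Big(\mathbb F_p[y^{p^{r-1}}]\otimes\{1,z_r\}\Big),\qquad z_r=\beta_r(y^{p^{r-1}}),\tag{5.3}$$

with the $\omega$ primitive. The case $r=2$ follows from (5.1) and (5.2).

Assume (5.3) for $r$. The $z_r$ are primitive and span the odd indecomposables, so they span the odd primitives. Hence each $\beta_r\omega$ is a linear combination of the $z_r$. Subtracting the corresponding combination of the $y^{p^{r-1}}$ from $\omega$, we arrange that $\beta_r\omega=0$. Also $\beta_r$ vanishes on $H(W)$, whose generators are integral. Now (5.1) gives (5.3) for $r+1$.

Each $\omega$ is changed only finitely often, so

$$\Lambda(Y_h)/p=H(W)\otimes\mathbb F_p[\omega].\tag{5.4}$$

The rational cohomology is polynomial, with one generator in each degree where the rational homotopy is nonzero. The generators of $H(W)$ account for those degrees $\deg\theta_n$ with $\sigma(n-1)\ge h-1$. So the $\omega$ are counted by $o_h$.

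The module $L/\xi L^{ev}$ has Poincaré series $l_h-\Phi(l_h^{ev})$. Hence the number of $y$ in degree $2i$ is $\eta_i$, and $E_r(t)$ is the Poincaré series of $E_r$. Finally, the number of summands $\mathbb Z/p^r$ in $H^j$ is the dimension of the image of $\beta_r$ in degree $j$. This gives the formula. □

**Proof of Corollary 2.1.** The modules $F(\mathbb Z/2,1)$ and $F(\mathbb Z,3)$ at the prime 2 have one basis element in each degree of binary digit sum $1$ and $2$, respectively. So (2.6) gives $L=0$ for $h\le4$ in the real tower, and then $E_2=E_\infty$. For odd $p$ and $k\le8$, the factors of $BO\langle k\rangle$ have $h\le p+1$, and these are torsion free [W]. The case of $BO$ itself is classical.

For the second assertion, it suffices by (5.3) to find a factor $Y_{h'}$ and an even element $y\in L'\subset F(\pi,d-1)$ with $\beta y\ne0$. The module $L'$ contains the looped first $k$-invariant of $Y_h$.

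When the factors belong to complex towers, (2.2) provides one with $h'\ge p+2$, so that $d\ge6$. The $k$-invariant is $\beta P^1\iota$ up to a unit, and we take $y=P^{p+1}\beta P^1\iota$.

In the real tower $d\ge8$. The $k$-invariant reduces to $Sq^2\iota$, $Sq^2\iota$, $Sq^3\iota$ or $Sq^5\iota$ for $d\equiv0,1,2,4 \bmod 8$. We take $y=Sq^6Sq^3\iota$ in the first and third cases, $y=Sq^2\iota$ in the second, and $y=Sq^{10}Sq^5\iota$ in the last.

In each case $\beta y$ is an admissible basis element. □

**Example 5.1.** For $BO\langle9\rangle$ at the prime 2, formula (2.6) gives

$$l_5=t^9+t^{10}+t^{12}+t^{13}+t^{14}+t^{15}+2t^{16}+2t^{17}+2t^{18}+t^{19}+\cdots,$$

and $\sum\eta_it^{2i}=t^{16}+t^{18}+\cdots$. So for $r\ge2$ the first summand $\mathbb Z/2^r$ occurs in degree $2^{r+3}+1$. □

## 6. The cohomology modulo torsion

By (5.4), $\Lambda(Y_h)$ is a polynomial ring. Its module of indecomposables $Q\Lambda(Y_h)$ is thus free, of rank at most one in each degree. By (2.1), $H(W)$ has a generator in the degree of $g_{mp^a}$ exactly when $a\ge e$.

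Passing from $h$ to $h'$ raises $e$ by one. Moreover the map $A\to A'$ has image $W'$. Therefore:

> (6.1) The image of $\Lambda(Y_h)/p\to\Lambda(Y_{h'})/p$ lies in $H(W')$. In the degree of $g_{mp^a}$ with $a\le e$, this Hopf algebra has no nonzero indecomposables and no nonzero primitives.

**Proof of Theorem B.** *Integrality.* If $e\le0$, the $g_n$ are integral by definition or by Theorem A. This covers the bottom stages. Suppose that $e\ge0$ and that the $g_{mp^b}$ are integral on $Y_h$. Put

$$\zeta_{mp^a}=\sum_{b=0}^ap^{\,b-e+(e-b)_+p^{a-b}}\,g_{mp^b}^{\,p^{a-b}}.\tag{6.2}$$

This class equals $s_n/p^e$ in the complex towers and $\bar s_n/2^{e+1}$ in the real tower, so it is primitive. All the exponents of $p$ in (6.2) are nonnegative, and $\zeta_n\equiv g_n \bmod p$ when $a\le e$.

By (6.1), the class $g_n$ with $a\le e$ becomes divisible by $p$ on $Y_{h'}$. This is the required integrality on $Y_{h'}$.

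*Generation.* If $a\ge e$, then $g_n$ reduces to a generator of $H(W)$, by (3.1), Lemma 4.1 and Theorem A.

For $a<e$ we fix $n$ and use descending induction on $h$. We start at the stage where $\deg g_n=d$. By Bott's theorem [BM], the value of $c_n$ on a generator of $\pi_{2n}BU$ is $\pm(n-1)!$. The value of $p_n$ on a generator of $\pi_{4n}BO$ is $\pm\epsilon_n(2n-1)!$, where $\epsilon_n=2$ for odd $n$ and $\epsilon_n=1$ otherwise.

In the complex case $h=n$, and

$$e-a=\frac{n-1-\sigma(n-1)}{p-1}=\nu_p((n-1)!).$$

In the real case $h=2n+\nu_2(\epsilon_n)$, and

$$e-a+1=h-\sigma(4n-1)=\nu_2(\epsilon_n(2n-1)!).$$

Since $2q_n\equiv\bar\theta_n$ modulo decomposables, $g_n$ is a generator in both cases.

For the inductive step, $g_n$ maps to $pg'_n$, where $g'_n$ is a generator on $Y_{h'}$. Suppose that $g_n=pz$ in $Q\Lambda(Y_h)$. Then $z$ maps to $g'_n$, contrary to (6.1). So $g_n$ is a generator.

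Finally, over $\mathbb Z$ the indecomposables are finitely generated in each degree and torsion free at every prime. They are therefore free, and lifts of a basis are polynomial generators. □

**Example 6.1.** For $BString$ at the prime 2 we have $A=W=\mathbb F_2[w_n:\sigma(n-1)\ge3]$, and

$$H^*(BString;\mathbb Z_{(2)})=\mathbb Z_{(2)}\big[\,q_j\ (j\ge2,\ \sigma(j)\le2),\ \ p_j\ (\sigma(j)\ge3)\,\big]\oplus Sq^1W.$$

The torsion ideal $Sq^1W$ carries the product of $W$. The classes $q_j$ and $p_j$ act on it as $\theta_{4j}$ and $w_{2j}^2$.

At an odd prime the ring is polynomial, with one generator for each even $n\ge4$. This generator is $\theta_n/p$ if $n-1$ is a power of $p$, and $\theta_n$ otherwise. □

## 7. The additive cocycles

From now on $X=BU\langle2k\rangle$ with $k\ge4$, and $\Lambda=\Lambda(X)$. The letters $A,W$ denote tensor products over the factors in (2.2), and $M,\Theta$ denote direct sums. We use the term *weight* for half the degree. Put

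$$O=O_k\otimes\mathbb Z_{(p)},\qquad O^*=\operatorname{Hom}(O,\mathbb F_p),\qquad S=\mathbb F_p[x_1,\dots,x_k].$$

Then $\phi$ induces Hopf maps $\phi^*:A\to O^*$ and $\Lambda/p\to O^*$.

Let $Q_{k,n}$ be the weight $n$ part of the indecomposables of $O$. For a $\mathbb Z_{(p)}$-module $G$, the group $\operatorname{Hom}(Q_{k,n},G)$ consists of the *additive cocycles* of weight $n$ with coefficients in $G$. These are the polynomials that satisfy the conditions of §1, written additively. Evaluation on $u$ is an algebra map $O^*\to S$. It identifies the primitives of $O^*$ with the space $V=\bigoplus V_n$ of additive cocycles mod $p$.

The operator

$$\delta f=f(x_0+x_1,x_2,\dots)-f(x_0,x_2,\dots)-f(x_1,x_2,\dots)$$

takes cocycles in $k$ variables to cocycles in $k+1$ variables [AHS]. For $j\ge k$ let $\lambda_j:(\mathbb CP^\infty)^j\to X$ be the lift of $\prod(L_i-1)$. On primitive classes we have $\lambda_{j+1}^*=\delta\lambda_j^*$ and $\phi^*=\lambda_k^*$.

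For $n=mp^a\ge k$, let $Y_h$ be the factor of $X$ for which $n$ is an index, and let $e$ be as in (2.5). Put $\kappa=\max(h,\sigma(n))$. Let $\Pi_n$ be the set of partitions of $n$ into $\kappa$ powers of $p$. For $J\in\Pi_n$ let $\tau_J$ be the corresponding monomial symmetric polynomial in $\kappa$ variables.

The next lemma is due to Hughes, Lau and Peterson [HLP1], [HLP2, §4]. We include a short proof.

**Lemma 7.1.** *The module $Q_{k,n}$ is generated by $|\Pi_n|$ elements, and $pQ_{k,n}$ is cyclic. This holds for all $k\ge2$.*

**Proof.** Denote the coefficient of $x_1^{i_1}\cdots x_k^{i_k}$ by $b_{i_1}\cdots b_{i_k}$. The map $v:Q_{k+1,n}\to Q_{k,n}$ dual to $\delta$ replaces any two factors $b_ib_j$ by $\binom{i+j}{i}b_{i+j}$.

If $i$ is not a power of $p$, then some $\binom ij$ with $0<j<i$ is a unit. So $Q_{k,n}$ is generated by the elements $[J]=v^{j-k}b_J$, where $J$ is a partition of $n$ into $j\ge k$ powers of $p$.

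Splitting one part of $J$ into $p$ equal parts multiplies $[J]$ by $p$ times a unit. Every such partition of length greater than $\kappa$ arises by a splitting. This proves the first assertion.

For the second we may assume $n>\kappa$. It suffices to show that the $[J]$ of length $\kappa+p-1$ agree up to units. Merging $p$ parts equal to $p^i$ and then splitting a part $\ge p^{i+2}$ changes $[J]$ by a unit, and lowers the sum of the squares of the parts.

When no such move is possible, every part smaller than $1/p$ of the largest occurs fewer than $p$ times. Such a partition is obtained from the base $p$ expansion of $n$ by repeatedly splitting a largest part. It is therefore determined by its length. □

Put $\zeta_n=s_n/p^{e_+}\in\Lambda$, as in (6.2). We use the same symbol for the cocycle $\lambda_k^*\zeta_n$. We have

$$\lambda_\kappa^*s_n=\sum_{n_i\ge1,\ \sum n_i=n}\frac{n!}{n_1!\cdots n_\kappa!}\,x_1^{n_1}\cdots x_\kappa^{n_\kappa}.$$

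The displayed coefficient has valuation $(\sum\sigma(n_i)-\sigma(n))/(p-1)$. This is at least $e_+$, with equality exactly when all the $n_i$ are powers of $p$. Hence

$$\delta^{\kappa-k}\zeta_n\equiv\sum_{J\in\Pi_n}(\text{unit})\,\tau_J \pmod p.\tag{7.1}$$

With Lemma 7.1, this shows that $Q_{k,n}$ is the sum of $\mathbb Z_{(p)}$ and an $\mathbb F_p$-vector space. It also shows that $\zeta_n$ generates $\operatorname{Hom}(Q_{k,n},\mathbb Z_{(p)})$. The same holds with $k-1$ in place of $k$.

**Lemma 7.2.** *i) The map $\delta^{\kappa-k}$ takes $V_n$ isomorphically onto the span of the $\tau_J$, $J\in\Pi_n$. If $e\ge0$ then $V_n=\phi^*M^{2n}$, and if $e<0$ then $V_n$ is spanned by $\zeta_n$.*

*ii) An element of $V_n$ is a $p$-th power in $V$ if and only if it has no term linear in $x_k$. If $a>e_+$, every element of $V_n$ is a $p$-th power. If $a\le e_+$, then $\zeta_n$ is not one.*

*iii) The map $\Lambda/p\to O^*$ is injective.*

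**Proof.** Recall that $\mathcal A\cdot x_1\cdots x_h$ is the free evenly graded unstable module on a class of degree $2h$. Its basis consists of the monomial symmetric polynomials whose $h$ exponents are all powers of $p$ [Sw].

The fundamental class of $Y_h$ pulls back under $\lambda_h$ to a unit times $x_1\cdots x_h$. So for $e\ge0$, where $\kappa=h$, the space $\delta^{\kappa-k}\phi^*M^{2n}$ is the span of the $\tau_J$. For $e<0$ the set $\Pi_n$ has one element, and we use (7.1). Since $\dim V_n\le|\Pi_n|$, this proves i).

By i), the $p$-th powers correspond to the combinations of those $\tau_J$ for which $J$ has no part $1$. The operator $\delta$ commutes with taking the coefficient of the last variable. This gives the first assertion of ii). Some $J\in\Pi_n$ has a part $1$ exactly when $\sigma(n-1)\le\kappa-1$, that is, when $a\le e_+$. The rest of ii) follows from (7.1).

By §6, the Hopf algebra $\Lambda/p$ is a tensor product of two kinds of factors:

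- the algebras $\mathbb F_p[\zeta_n]$, for $n\ge k$ and $a<e$;
- the Witt Hopf algebras $\mathbb F_p[\theta_{mp^a}:a\ge e_+]$, with first component $\zeta_{mp^{e_+}}$.

Its primitives are thus the free $\mathbb F_p[\xi]$-module on the $\zeta_n$ with $n\geq k$ and $a\le e_+$. The module $V$ is also free over $\mathbb F_p[\xi]$. By ii), these $\zeta_n$ are independent in $V/\xi V$, so they form part of a basis of $V$. This proves iii). □

Complete these $\zeta_n$ to an $\mathbb F_p[\xi]$-basis of $V$ by elements $y_i$. By Lemma 7.2, there are $(\mu_n-1)_+$ of them in weight $n$. We obtain an injective Hopf map

$$\Lambda/p\otimes\mathbb F_p[y_i]\longrightarrow O^*,\tag{7.2}$$

whose image lies in $\phi^*A$.

## 8. The proof of Theorem D

**8.1. The statement mod $p$.** For an evenly graded Hopf algebra $B$, let $D_n(B)$ be the group of Hopf maps from the Witt Hopf algebra $\mathbb F_p[\theta_m,\theta_{mp},\dots,\theta_{mp^a}]$ to $B$. It is a subgroup of the group of Witt vectors $\mathbb W_{a+1}(B)$. By Schoeller's theorem [Sc], the functors $D_n$ are exact and jointly faithful. A primitive $f$ of weight $n$ is regarded as the element $(0,\dots,0,f)$ of $D_n(B)$.

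**Lemma 8.1.** *We have $D_n(O^*)=D_n(W)+V_n$. Hence (7.2) is an isomorphism and $\phi^*$ is onto.*

**Proof.** Since $O$ is generated by the coefficients of $u$, the map $D_n(O^*)\to\mathbb W_{a+1}(S)$ is injective. Its image consists of cocycles for Witt addition. The ghost map

$$\operatorname{gh}:\mathbb W_{a+1}(S)\to(\mathbb Z/p^{a+1})[x_1,\dots,x_k],\qquad (f_i)\mapsto\sum_ip^i\tilde f_i^{\,p^{a-i}},$$

does not depend on the integral lifts $\tilde f_i$. It is additive, injective, and compatible with linear substitutions. So it embeds $D_n(O^*)$ in $\operatorname{Hom}(Q_{k,n},\mathbb Z/p^{a+1})$.

Let $w\in D_n(O^*)$. By the structure of $Q_{k,n}$, we have $p\operatorname{gh}(w)=c\,\zeta_n$ for some $c\in\mathbb Z/p^{a+1}$.

Put $b=(a-e_+)_+$. Some partition in $\Pi_{n/p^b}$ has a part $1$, so some $J\in\Pi_n$ has a part $p^b$. All partial derivatives of $\delta^{\kappa-k}\operatorname{gh}(w)$ are divisible by $p^a$. Its coefficient at $\tau_J$ is therefore divisible by $p^{a-b}$. By (7.1), $c$ is divisible by $p^{a-b+1}$. Thus

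$$|pD_n(O^*)|\le p^b.$$

If $b>0$, the element $(\theta_m,\dots,\theta_n)$ of $D_n(W)$ has order $p^{b+1}$, by (3.1). Also $W\subset\Lambda/p$ injects into $O^*$. Hence $pD_n(O^*)=pD_n(W)$ for every $n$.

Finally, $p(f_0,\dots,f_a)=(0,f_0^p,\dots,f_{a-1}^p)$ in $\mathbb W_{a+1}(S)$. So the kernel of $p$ on $D_n(O^*)$ is $V_n$, and the lemma follows. □

**Proof of ii) of Theorem D.** The algebra $A$ is generated by $W$ and $M$. So $\mathcal I$ is generated by the primitives $\mathcal A\cdot M^{odd}$, and these vanish on $(\mathbb CP^\infty)^k$. Thus $\bar A=A/\mathcal I$ is an evenly graded Hopf algebra that maps onto $O^*$.

Let $\bar M$ be the image of $M$ in $\bar A$. Its part coming from $Y_h$ is an evenly graded unstable module generated in degree $2h$. So $\dim\bar M^{2n}\le|\Pi_n|$ if $e\ge0$, and $\bar M^{2n}=0$ if $e<0$. By Lemma 7.2 i), $\phi^*$ is injective on $\bar M$.

Since $W\otimes U(\bar M)$ maps onto $\bar A$, every element of $D_n(\bar A)$ has the form $w+x$, with $w\in D_n(W)$ and $x\in\bar M^{2n}$. Suppose that $w+x$ maps to zero in $D_n(O^*)$. Then $pw=0$, so $w$ is primitive.

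If $e\ge0$, then $w\in\Theta\subset M$, and so $w+x\in\bar M$. If $e<0$, then $x=0$. In both cases $w+x=0$. Hence $\bar A\cong O^*$. □

**8.2. The statement over the integers.** Let $Z_r\subset O^*$ consist of the functionals that lift to homomorphisms $O\to\mathbb Z/p^r$. It is a subalgebra, because $O$ is a coalgebra. It is also the annihilator of the ideal $\{t\in O:p^{r-1}t=0\}$, so it is a Hopf subalgebra.

For an integral polynomial $f$ without constant term, put

$$\exp(f)=\sum_{j\ge0}\gamma_jf^j\in\Gamma[[x_1,\dots,x_k]].$$

Then $\exp(f+g)=\exp(f)\exp(g)$ and $\exp(pf)=1$. So each $f\in V_n$ defines a multiplicative cocycle $\exp(f)$, and hence a ring map $\psi_f:O\to\Gamma[2n]$. For $t$ of weight $jn$ we have

$$\psi_f(t)\equiv\langle f^j,t\rangle\,\gamma_j\pmod p.\tag{8.1}$$

Indeed, both sides define ring maps to $\Gamma/p$, and they agree on $u$.

**Lemma 8.2.** *Let $f\in V_n$ lie outside $\xi V+\mathbb F_p\zeta_n$. For each $b\ge0$ there is $t_b\in O$ with $p^{b+1}t_b=0$ and $\langle f^{p^b},t_b\rangle\ne0$.*

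**Proof.** The coefficient of $x_k$ in $u$ is an additive cocycle in $k-1$ variables with coefficients in $O$. It defines a homomorphism $\alpha:Q_{k-1,n-1}\to O$. For any additive cocycle $g$ of weight $n$, the composite $g\alpha$ is the coefficient of $x_k$ in $g$.

Since $f$ is not a $p$-th power, Lemma 7.2 ii) shows that $\zeta_n\alpha$ is nonzero mod $p$. It vanishes on torsion, and $Q_{k-1,n-1}$ has rank one. If $f\alpha$ also vanished on torsion, then $(f-c\zeta_n)\alpha=0$ for some $c$. This would make $f-c\zeta_n$ a $p$-th power, contrary to the hypothesis. As the torsion of $Q_{k-1,n-1}$ is killed by $p$, we obtain $t_0$.

A torsion element of $O$ pairs trivially with $\Lambda/p$. By Lemma 8.1, its class in

$$O/p=(\Lambda/p)^*\otimes\mathbb F_p[y_i]^*$$

lies in the ideal generated by the positive part of the second factor. That factor is a divided power algebra, so the class has $p$-th power zero.

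We may therefore choose $t_{b+1}$ inductively with $t_b^p=p\,t_{b+1}$, and then $p^{b+2}t_{b+1}=0$. In $\Gamma$, the element $\gamma_{p^b}^{\,p}$ is a unit times $p\gamma_{p^{b+1}}$, which is nonzero. By induction, $\psi_f(t_b)$ is a unit times $\gamma_{p^b}$. Now apply (8.1). □

**Lemma 8.3.** *We have $Z_r=\Lambda/p\otimes\mathbb F_p[y_i^{p^{r-1}}]$, and every element of $Z_r$ comes from $H^*(X;\mathbb Z/p^r)$.*

**Proof.** Call the right side $B_r$. Each $y_i$ comes from an even class in $A$. By (5.1), the $p^{r-1}$-th power of that class lifts to $\mathbb Z/p^r$. So every element of $B_r$ comes from $H^*(X;\mathbb Z/p^r)$, and $B_r\subset Z_r$.

Suppose that the inclusion is strict. Then $Z_r/\!/B_r$ contains a nonzero primitive of

$$O^*/\!/B_r=\mathbb F_p[y_i]/(y_i^{p^{r-1}}).$$

This primitive lifts to a linear combination $g$ of the $y_i^{p^b}$ with $b\le r-2$. The element $g$ is primitive and vanishes in $O^*/\!/Z_r$, so it lies in $Z_r$.

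Taking the least $b$ that occurs, write $g=f^{p^b}$ with $f$ as in Lemma 8.2. Then $p^{r-1}t_b=0$ and $\langle g,t_b\rangle\ne0$. This contradicts $g\in Z_r$. □

**Proof of i) and iii) of Theorem D.** We claim that

$$\operatorname{Hom}(H_*X,\mathbb Z/p^r)\to\operatorname{Hom}(O,\mathbb Z/p^r)$$

is onto. By Lemma 8.3, any element of the target agrees mod $p$ with an element of the image. The difference takes values in $p\mathbb Z/p^r\cong\mathbb Z/p^{r-1}$, so the claim follows by induction on $r$.

Thus $\phi$ is injective modulo every prime power. The groups are finitely generated in each degree. So $\phi$ is injective with pure image, and it splits.

By Lemma 7.2 iii), the composite $O\to H_*(X)/\mathrm{torsion}$ is onto mod $p$, hence onto. This completes the proof of i).

The cocycle $\phi(u)\prod_i\exp(y_i)$ defines a ring map from $O$ to the right side of iii). By (8.1), its mod $p$ dual is the isomorphism (7.2), so the map is onto. By Lemma 8.3 the two sides have, in each degree and for each $r$, the same number of cyclic summands of order at least $p^r$, infinite ones included. They are therefore isomorphic as graded modules, and the surjection is an isomorphism. □

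Part i) gives a splitting principle.

**Corollary 8.4.** *A rational polynomial in the Chern classes is integral on $BU\langle2k\rangle$ if and only if it is integral on every finite external sum of copies of $\prod_{i=1}^k(L_i-1)$.* □

**Remark 8.5.** Take $k=4$ and $p=2$. The partitions $4+1+1$ and $2+2+2$ give $\mu_7=2$. So $O_4$ has an element of order $2$ in degree $14$ whose square is nonzero, and an element of order $4$ in degree $28$.

The presentation over $\mathbb Z_{(2)}$ in Theorem 1 of the arXiv version of [HLP2] has a factor $\mathbb Z_{(2)}[b_{n,i}]/(2b_{n,i},b_{n,i}^2)$. That factor should therefore be replaced by the divided power algebras of Theorem D iii). The difference is invisible mod 2, since $\Gamma/2$ is an exterior algebra. □
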